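\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\BS}{\mathrm{B.S.}}
\newcommand{\cpct}{\mathrm{c}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tH}{\tilde H}
\newcommand{\Zps}{\Z/p^{s}}
\newcommand{\uZps}{\underline{\Zps}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

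\begin{document}

\title[On Hill's theorem]{A short proof of Hill's theorem on Emerton's $p$-adic Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Hill's theorem that Emerton's completed
cohomology is the cohomology of the sheaf of continuous $\Z_p$-valued
functions, and also of a local system at finite level. The proof uses star
covers, Hilbert's basis theorem and the Mittag-Leffler condition. It needs
neither Leray's theorem nor the theory of admissible representations. We show
that the theorem fails for general profinite groups. We also recover Hill's
spectral sequence and his vanishing theorem for compactly supported cohomology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statements of Results}

\subsection{Cohomology of arithmetic quotients}

Let $k$ be a number field, $\gp$ a prime of $k$ above $p$, and $\bG/k$ a linear
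algebraic group. To a compact open subgroup $K_f\subset\bG(\A_f)$ one attaches
the space
$$
	Y(K_f)=\bG(k)\backslash\bG(\A)/K_\infty^\circ K_f,
$$
where $K_\infty^\circ$ is a maximal connected compact subgroup of
$\bG(k_\infty)$. Keeping the level $K^\gp$ away from $\gp$ fixed and shrinking
the level at $\gp$, Emerton \cite{emerton} formed the groups
$$
	\tH^\bullet_\ast(K^\gp,\Z_p)
	=\varprojlim_s\varinjlim_{K_\gp}H^\bullet_\ast(Y(K^\gp K_\gp),\Zps).
$$
Here $\ast$ is empty for usual cohomology and is ``$\cpct$'' for compact
supports. After inverting $p$ these become Banach spaces, which interpolate the
classical cohomology of the spaces $Y(K_f)$.

The main theorem of Hill's paper \cite{hill} (see also \cite{hill-note})
identifies these double limits with ordinary cohomology groups. It concerns a
tower of Galois coverings $(Y_r,Z_r)$ of a finite simplicial pair, whose Galois
group $G$ is a compact $p$-adic analytic group. If $(Y,Z)$ is the projective
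limit of the tower, then the theorem states that
\begin{equation}
	\label{main}
	\varprojlim_s\varinjlim_r H^n_\cpct(Y_r\setminus Z_r,\Zps)
	=H^n(Y,Z,\scC)=H^n(Y_0,Z_0,\scC(G)).
\end{equation}
Here $\scC$ is the sheaf of continuous $\Z_p$-valued functions, and $\scC(G)$
is the local system of continuous functions $G\to\Z_p$.

Hill's proof has a topological part and an algebraic part. In the first, he
establishes three acyclicity statements and applies Leray's theorem; a Leray
spectral sequence then gives the local system. In the second, he exchanges
cohomology with the limit over $s$ by quoting Proposition 1.2.12 of
\cite{emerton}. That proposition belongs to the theory of admissible
$\Z_p[G]$-modules, which rests on duality with modules over $\Z_p[[G]]$ and on
Lazard's theorem \cite{lazard} that this ring is noetherian.

For discrete coefficients the limit over $s$ does not arise. In that case
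Hansen and Johansson give a short proof of the description by a local system
(\S2.2 of \cite{hansen-johansson}; see also \S2.5 of \cite{newton-thorne}).
For $p$-adic coefficients, the later treatments known to us still appeal to
admissibility, or to the boundedness of $p$-power torsion which it implies
(see for example \S4.4 of \cite{pan} and \S6.1 of \cite{rodriguez}).

\subsection{Results and organization of the paper}

In \S\ref{sheafsec} we prove (\ref{main}) in Hill's generality (Theorem
\ref{hilltheorem}). The whole proof is contained in \S\ref{chainsec} and
\S\ref{coversec}, and it simplifies both parts of the argument.

\begin{enumerate}
	\item
	We prove no acyclicity statements. Instead we observe that \emph{every}
	cover in a certain cofinal family computes the left hand side of
	(\ref{main}). Both equalities then follow from the definition of \v Cech
	cohomology.
	\item
	We use no completed group rings, no category of admissible modules and no
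	bounds on torsion. The limit over $s$ only requires the descending chain
	condition for functions $G\to\Zps$. We deduce this directly from the power
	series defining the group law.
\end{enumerate}
The results quoted in the proof are Hilbert's basis theorem, the
Mittag-Leffler criterion, and the agreement of the usual cohomology theories on
a finite simplicial pair with constant coefficients.

The ingredients have well-known sources; our contribution is the shorter route
through them. The use of simplicial cochains in the tower goes back to \S2.1 of
\cite{emerton}, and the comparison of \v Cech complexes modulo $p^s$ is Hill's.
The chain condition is the dual form of Lazard's theorem modulo $p$, and the
idea of passing to a commutative graded ring is Lazard's (compare Chapter 7 of
\cite{ddms}). Our proof of it combines this idea with the usual construction of
a standard subgroup \cite{serre-lie} and with Macaulay's inverse systems.

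The remaining sections are complements, and are not needed for (\ref{main}). In
\S\ref{specsec} we recover Hill's form of Emerton's spectral sequence. In
\S\ref{examplesec} we show that (\ref{main}) is false for general profinite
groups, so that no purely formal argument can replace the chain condition. In
\S\ref{vanishsec} we reprove Hill's theorem that, for a reductive group
$\bG/\Q$ whose centre has rational rank zero,
$$
	\tH^n_\cpct(K^p,\Z_p)=0\quad\hbox{for }n>\dim Y(K_f)-\rank_\Q\bG.
$$
Our argument for this does not use the Borel--Serre boundary.

\section{Relation to Sheaf Cohomology}
\label{sheafsec}

\subsection{Some facts about \v Cech cohomology}

We follow the conventions of \cite{hill}. Let $\cF$ be a sheaf on a compact
Hausdorff space $T$, and let $T'\subset T$ be closed. The presheaf $\cF^{T'}$
agrees with $\cF$ on open sets disjoint from $T'$, and is zero on the others.
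By definition,
$$
	\check H^n(T,T',\cF)=\varinjlim_{\gU}\check H^n(\gU,\cF^{T'}),
$$
where $\gU$ runs over open covers, and \v Cech cochains are indexed by all
ordered tuples. These groups coincide with relative sheaf cohomology
(\S II.5.10 of \cite{godement}), but our proof uses only the definition.

Now let $T$ be a finite simplicial complex and $T'$ a subcomplex. An
\emph{ordered $n$-simplex} is a tuple $\sigma=(v_0,\ldots,v_n)$ of vertices,
not necessarily distinct, which span a simplex. The \emph{star cover} of $T$
consists of the open stars of the vertices. The stars of $v_0,\ldots,v_n$ have
a common point precisely when these vertices form an ordered simplex $\sigma$.
Their intersection $\st(\sigma)$ is then contractible, and it meets $T'$
precisely when $\sigma$ lies in $T'$. For a constant sheaf $\underline A$, the
\v Cech complex of the star cover is therefore the simplicial cochain complex
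of the pair. The following is classical.

\begin{theorem}[\S IX.9 of \cite{eilenberg-steenrod} and Chapter 6 of \cite{spanier}]
	\label{classical}
	Let $\gU$ be the star cover of $T$ and let $A$ be an abelian group. The
	canonical map
	$\check H^n(\gU,\underline A^{T'})\to\check H^n(T,T',\underline A)$
	is an isomorphism, and its target is naturally isomorphic to
	$H^n_\cpct(T\setminus T',A)$.
\end{theorem}

\subsection{Emerton's Formalism}
\label{formalism}

Let $G$ be a compact $p$-adic analytic group, and let
$G=G_0\supset G_1\supset\cdots$ be open normal subgroups with trivial
intersection. Consider a tower of finite simplicial complexes and simplicial
maps
$$
	\cdots\to Y_2\to Y_1\to Y_0,
$$
with compatible right actions of $G$. We assume that for $t\ge r$, the action
makes $Y_t\to Y_r$ a Galois covering with group $G_r/G_t$. Let $Z_0$ be a
subcomplex of $Y_0$, and $Z_r$ its preimage in $Y_r$. We write $(Y,Z)$ for the
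projective limit and $f:Y\to Y_0$ for the projection. We put
$Y^\circ=Y\setminus Z$, $Y_r^\circ=Y_r\setminus Z_r$ and
$$
	\tH^n_\cpct(Y^\circ,\Z_p)
	=\varprojlim_s\varinjlim_r H^n_\cpct(Y_r^\circ,\Zps).
$$
When $Z$ is empty, this group is written $\tH^n(Y,\Z_p)$.

We write $\scC(S,A)$ for the continuous functions $S\to A$, and omit $A$ when
$A=\Z_p$. Thus $\scC$ defines a sheaf on $Y$. If $U\subset Y_r$ is open and
contractible, then a point of $Y$ above $U$ determines compatible sections of
all the coverings over $U$. These identify the preimage of $U$ in $Y$ with
$U\times G_r$. Since $U$ is connected and $\Z_p$ is totally disconnected, we
have
\begin{equation}
	\label{local}
	\scC(U\times G_r)=\scC(G_r).
\end{equation}
In particular, $f_*\scC$ is a local system on $Y_0$ with stalk $\scC(G)$. Its
monodromy is by left translation, and $G$ acts on it by right translation. This
is the local system which Hill calls $\scC(G)$.

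\begin{theorem}[Hill]
	\label{hilltheorem}
	For every $n$ there are canonical isomorphisms of $G$-modules
	$$
		\tH^n_\cpct(Y^\circ,\Z_p)
		=\check H^n(Y,Z,\scC)
		=\check H^n(Y_0,Z_0,\scC(G)).
	$$
\end{theorem}

\subsection{A chain condition}
\label{chainsec}

The following lemma is the only place in the proof where we use that $G$ is
analytic.

\begin{lemma}
	\label{artinian}
	Under right translation, $\scC(G,\Zps)$ is an artinian $G$-module.
\end{lemma}

\begin{proof}
\emph{An open subgroup.}
In a chart centred at the identity, the group law is a convergent power series
$x\cdot y=x+y+Q(x,y)$, where each monomial of $Q$ involves both $x$ and $y$.
Dividing the coordinates by $p^m$ multiplies the coefficients of degree $j\ge2$
by $p^{m(j-1)}$. We may therefore assume that the chart contains $H=\Z_p^d$,
that the formula holds on $H\times H$, and that $Q$ has coefficients in
$p^2\Z_p$. Then $H$ is an open and closed submonoid of the profinite group $G$,
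and hence an open subgroup. The group law reduces modulo $p^k$, so
$H_k=p^k\Z_p^d$ is a normal subgroup of $H$ of index $p^{dk}$. Moreover
$$
	x\cdot y\equiv x+y\pmod{p^{k+2}}\qquad(x,y\in H_k).
$$
Taking $k=0$, we see that $H/H_2$ is abelian. If $h_1,\ldots,h_d$ is the
standard basis of $\Z_p^d$, then the congruence gives
$h_i^{p^k}\equiv p^kh_i\pmod{p^{k+1}}$ by induction on $k$. Hence for every $k$
the elements $h_i^{p^k}$ generate $H_k/H_{k+1}$, and so they generate $H_k$
topologically.

Filtering by powers of $p$ and dividing $G$ into cosets $gH$, we see that the
$H$-module $\scC(G,\Zps)$ is a finite iterated extension of copies of
$V=\scC(H,\F_p)$. It is thus enough to show that $V$ is an artinian $H$-module.

\emph{Commuting operators.}
Put $V_k=0$ for $k<0$, and define $V_k$ for $k\ge0$ by
$V_k/V_{k-1}=(V/V_{k-1})^H$. Then $V_0=\F_p$. Every vector of $V$ is fixed by
some $H_j$, and a finite $p$-group acts unipotently in characteristic $p$, so
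$V=\bigcup V_k$. The operator $\partial_i=h_i-1$ maps $V_k$ to $V_{k-1}$. As
$$
	h_i^{p^2}-1=\partial_i^{p^2}\quad\hbox{and}\quad p^2\ge3,
$$
the group $H$ acts on $V_k/V_{k-3}$ through its abelian quotient $H/H_2$. The
operators of degree $-1$ which the $\partial_i$ induce on
$\gr V=\bigoplus V_k/V_{k-1}$ therefore commute. They make $\gr V$ a module
over the graded polynomial ring $R=\F_p[X_1,\ldots,X_d]$.

\emph{Hilbert's basis theorem.}
If $k>0$ and $v\in V_k$ satisfies $\partial_iv\in V_{k-2}$ for all $i$, then $v$
is $H$-invariant modulo $V_{k-2}$, so $v\in V_{k-1}$. Thus a non-zero element
of $\gr_kV$ is not killed by every $X_i$. By induction on $k$, the pairing
$$
	R_k\times\gr_kV\to V_0=\F_p
$$
embeds $\gr_kV$ in the dual of the finite dimensional space $R_k$.

For a submodule $W\subset V$, let $\gr_kW$ be the image of $W\cap V_k$ in
$\gr_kV$, and put $J(W)=\bigoplus_k(\gr_kW)^\perp\subset R$. This is an ideal,
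because $\gr W$ is stable under the $X_i$. It determines $\gr W$ by finite
dimensional duality. A descending chain of submodules $W$ gives an ascending
chain of ideals $J(W)$, which stabilizes by Hilbert's basis theorem. Finally,
if $W'\subset W$ and $\gr W'=\gr W$, then $W'\cap V_k=W\cap V_k$ by induction
on $k$, and so $W'=W$.
\end{proof}

\subsection{A family of covers}
\label{coversec}

\begin{proof}[Proof of Theorem \ref{hilltheorem}]
Fix $m,r\ge0$, and give each $Y_t$ its $m$-th barycentric subdivision. The
simplices of $Y_t$ are the lifts of those of $Y_0$. Let $S^n_t$ be the set of
ordered $n$-simplices of $Y_t$ which do not lie in $Z_t$, and let
$S^n=\varprojlim_tS^n_t$. As a $G$-space, $S^n$ is a finite disjoint union of
copies of $G$. Let $\gU=\gU(m,r)$ be the star cover of $Y_r$. We write
$\gU^{(t)}$ for its pullback to $Y_t$, where $t\ge r$, and $\tilde\gU$ for its
pullback to $Y$.

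\emph{The \v Cech complexes.}
For $\sigma\in S^n_r$, the components of the preimage of $\st(\sigma)$ in $Y_t$
are the stars of the lifts of $\sigma$. Its preimage in $Y$ is accordingly the
product of $\st(\sigma)$ with the fibre of $S^n$ over $\sigma$. Using
(\ref{local}), we obtain
$$
	\check C^\bullet(\gU^{(t)},(\uZps)^{Z_t})=\scC(S^\bullet_t,\Zps),
	\qquad
	\check C^\bullet(\tilde\gU,\scC^Z)=\scC(S^\bullet),
$$
with the simplicial differentials on the right. The right hand sides do not
involve $r$. In particular, refining $\gU^{(t)}$ to the star cover of $Y_t$
does not change its \v Cech complex. By Theorem \ref{classical}, this complex
computes $H^\bullet_\cpct(Y_t^\circ,\Zps)$.

\emph{The two limits.}
We have equalities of complexes of $G$-modules:
$$
	\scC(S^\bullet)=\varprojlim_s\scC(S^\bullet,\Zps),
	\qquad
	\scC(S^\bullet,\Zps)=\varinjlim_t\scC(S^\bullet_t,\Zps).
$$
The direct limit commutes with cohomology. So does the projective limit.
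Indeed, the modules $\scC(S^n,\Zps)$ are artinian by Lemma \ref{artinian}.
Every projective sequence of artinian modules satisfies the Mittag-Leffler
condition, so $\varprojlim$ is exact on the abelian category of such sequences
(Proposition 3.5.7 of \cite{weibel}). We thus have an isomorphism
\begin{equation}
	\label{theta}
	\check H^n(\tilde\gU,\scC^Z)=H^n(\scC(S^\bullet))
	\;\cong\;\varprojlim_s\varinjlim_tH^n_\cpct(Y_t^\circ,\Zps).
\end{equation}

\emph{Refinement.}
The isomorphism (\ref{theta}) is built from reduction modulo $p^s$, pullback of
functions, and the canonical maps of Theorem \ref{classical}. It therefore
commutes with the action of $G$, which permutes the members of each cover. If
$m'\ge m$ and $r'\ge r$, then $\gU(m',r')$ refines $\gU(m,r)^{(r')}$, and one
refinement map serves on $Y$ and on every $Y_t$ with $t\ge r'$. Hence
(\ref{theta}) also commutes with refinement, and we may pass to the direct
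limit over $m$ and $r$.

The covers $\tilde\gU(m,r)$ are cofinal among the open covers of $Y$. Indeed,
by compactness any open cover is refined by the pullback of an open cover of
some $Y_r$. By Lebesgue's lemma, the latter cover is refined by $\gU(m,r)$ for
large $m$. This gives
$$
	\check H^n(Y,Z,\scC)=\tH^n_\cpct(Y^\circ,\Z_p).
$$
Similarly the covers $\gU(m,0)$ are cofinal on $Y_0$. For these we have
$\check C^\bullet(\tilde\gU,\scC^Z)=\check C^\bullet(\gU,(f_*\scC)^{Z_0})$
by the definition of $f_*$. The direct limit over $m$ alone therefore gives
\[
	\check H^n(Y_0,Z_0,\scC(G))=\tH^n_\cpct(Y^\circ,\Z_p).\qedhere
\]
\end{proof}

\subsection{Consequences}

\begin{corollary}
	\label{les}
	We have $\tH^n(Y,\Z_p)=H^n(Y,\scC)=H^n(Y_0,\scC(G))$, and there is a long
	exact sequence
	$$
		\to\tH^n_\cpct(Y^\circ,\Z_p)\to\tH^n(Y,\Z_p)\to\tH^n(Z,\Z_p)
		\to\tH^{n+1}_\cpct(Y^\circ,\Z_p)\to.
	$$
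\end{corollary}

\begin{proof}
For the first statement, take $Z$ empty. For the second, note that restriction
of continuous simplicial cochains from $Y$ to $Z$ is surjective with kernel
$\scC(S^\bullet)$, and apply (\ref{theta}) to the three complexes.
\end{proof}

\begin{corollary}
	\label{open}
	If the inclusion $Y_0^\circ\subset Y_0$ is a homotopy equivalence, then
	$$
		\tH^n(Y,\Z_p)=H^n(Y_0^\circ,\scC(G))=H^n(Y^\circ,\scC).
	$$
\end{corollary}

\begin{proof}
The first equality follows from Corollary \ref{les} and the homotopy invariance
of cohomology with local coefficients. As $f_*$ preserves injectives, the
second holds provided that $f_*$ is exact. Take a surjection of sheaves and a
section of its target over $f^{-1}(U)=U\times G$. If we shrink $U$ about a given
point and take $r$ large, then by compactness the section lifts on each set
$U\times gG_r$. These sets are disjoint, so the lifts glue.
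\end{proof}

To apply these results to arithmetic quotients, take $G=K_\gp$ torsion-free,
let $Y_0$ be the compactification $Y(K^\gp K_\gp)^\BS$ used in \cite{hill}, and
let $Z_0$ be its boundary. Theorem \ref{hilltheorem} then describes
$\tH^\bullet_\cpct(K^\gp,\Z_p)$. Corollary \ref{open} describes
$\tH^\bullet(K^\gp,\Z_p)$, with
$Y^\circ=\bG(k)\backslash\bG(\A)/K_\infty^\circ K^\gp$.

\section{Emerton's spectral sequence}
\label{specsec}

By \cite{schneider-teitelbaum}, the admissible representations of $G$ on
$\Q_p$-Banach spaces form an abelian category, with the usual kernels and
cokernels. It is antiequivalent to the category of finitely generated
$\Z_p[[G]]\otimes\Q_p$-modules, and $\scC(G,\Q_p)$ corresponds to the free
module of rank one. In particular $\scC(G,\Q_p)$ is injective, and there are
enough injectives. For an admissible $W$ with continuous dual $W'$, let
$\Ext^\bullet_{G-\st}(W,-)$ be the derived functors on this category of
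$F=\varinjlim_r\Hom_{G_r}(W,-)$. The argument below is essentially that of
\S2.1 of \cite{emerton}, applied to relative cochains.

\begin{theorem}[Emerton, Hill]
	There is a spectral sequence of smooth $G$-modules
	$$
		\Ext^a_{G-\st}\bigl(W,\tH^b_\cpct(Y^\circ,\Z_p)\otimes\Q_p\bigr)
		\implies\varinjlim_rH^{a+b}(Y_r,Z_r,W').
	$$
\end{theorem}

\begin{proof}
The complex $I^\bullet=\scC(S^\bullet,\Q_p)$ consists of injectives. By
(\ref{theta}), its hypercohomology spectral sequence for $F$ has the stated
$E_2$-term and converges to $H^\bullet(F(I^\bullet))$. Since $S^n$ is a finite
union of free $G_r$-orbits, evaluation identifies $\Hom_{G_r}(W,I^n)$ with the
$G_r$-equivariant functions $S^n\to W'$. These are the simplicial $n$-cochains
of $(Y_r,Z_r)$ with values in the local system $W'$. Now take cohomology and
the direct limit over $r$.
\end{proof}

\section{Calculation of an example}
\label{examplesec}

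\begin{proposition}
	Let $\ell\ne p$ be a prime. There is a tower as in \S\ref{formalism}, but
	with $G$ a pro-$\ell$ group, for which $H^3(Y,\scC)$ is not isomorphic to
	$\tH^3(Y,\Z_p)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the free group on $x,y$, let $G$ be its pro-$\ell$ completion,
and put $a=p-x(y-1)\in\Z[\Gamma]$. Attach a $3$-cell to $S^1\vee S^1\vee S^2$
along the element $a$ of $\pi_2=\Z[\Gamma]$. Let $Y_0$ be a finite simplicial
complex of this homotopy type, and take the tower defined by $\Gamma\to G$. The
exactness of $f_*$ holds for any profinite group, so
$$
	H^3(Y,\scC)=H^3(Y_0,\scC(G))=\scC(G)/a\scC(G).
$$
We show that this group has a non-zero element divisible by every power of $p$.
A projective limit of $\Zps$-modules has no such element.

Since $\ell$ is a unit in $\Z_p$, averaging splits each inclusion
$\scC(G/G_r)\subset\scC(G/G_{r+1})$. The locally constant functions thus form a
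direct sum of $\Gamma$-stable free $\Z_p$-modules of finite rank, and $\scC(G)$
is its $p$-adic completion. Putting $a$ into Smith normal form on each summand,
we obtain bases $(e_i)$ and $(e_i')$ of the sum with $ae_i=\lambda_ie_i'$.

Let $\zeta$ be a primitive $\ell$-th root of unity, let $\cO=\Z_p[\zeta]$, and
let $n$ be a power of $\ell$. Let $x$ act on $L=\cO^n$ by permuting the basis
cyclically, and $y$ by $\mathrm{diag}(\zeta,\ldots,\zeta,1)$. These matrices
generate a finite $\ell$-group. Hence for large $r$, $L$ is a projective
$\Z_p[G/G_r]$-module, and so a summand of a sum of copies of $\scC(G/G_r)$.
As $\zeta-1$ is a unit, $x(y-1)$ acts on $L$ as a single nilpotent Jordan
block, so $L/aL=\cO/p^n$. Some non-zero $\lambda_i$ is therefore divisible by
$p^n$.

We may thus choose an infinite set $I$ of indices along which the $\lambda_i$
are non-zero and tend to zero. The element $\sum_{i\in I}\lambda_ie_i'$ lies in
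$a\scC(G)+p^s\scC(G)$ for every $s$. It does not lie in $a\scC(G)$, since a
preimage would have infinitely many coordinates equal to $1$.
\end{proof}

\section{A Vanishing Theorem}
\label{vanishsec}

Hill proves Theorem \ref{vanishing} below by an induction over the strata of
the Borel--Serre boundary, using the virtual cohomological dimension found in
\cite{borel-serre}. We apply Poincar\'e duality instead, and let the arithmetic
group act on its Tits building. The idea of exploiting the unipotent normal
subgroups of the stabilizers in this action is taken from the work of Abert,
Bergeron, Fraczyk and Gaboriau \cite{abfg} on the growth of homology.

For a subgroup $\Gamma$ of a profinite group $K$, acting by left translation,
we put
$$
	\nu(\Gamma)=\inf\{i:H_i(\Gamma,\scC(K,\F_p))\ne0\}.
$$
If $K'\subset K$ is a closed subgroup, then $K\to K'\backslash K$ has a
continuous section (\S I.1.2 of \cite{serre-galois}). The $K'$-module
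$\scC(K,\F_p)$ is therefore a direct sum of copies of $\scC(K',\F_p)$. Hence
$\nu(\Gamma)$ is unchanged if $K$ is replaced by a closed subgroup containing
$\Gamma$. The Hochschild--Serre spectral sequence and the K\"unneth formula give
\begin{equation}
	\label{rules}
	\nu(\Gamma)\ge\nu(\Delta)\ \hbox{ for }\Delta\lhd\Gamma,
	\qquad
	\nu(\Gamma_1\times\Gamma_2)=\nu(\Gamma_1)+\nu(\Gamma_2),
\end{equation}
where $\Gamma_1\times\Gamma_2$ is regarded as a subgroup of $K_1\times K_2$.
An arithmetic group is always regarded as a subgroup of its $p$-adic closure.

\begin{lemma}
	\label{unipotent}
	If $\Gamma$ is an arithmetic subgroup of a unipotent group $\bN/\Q$, then
	$\nu(\Gamma)=\dim\bN$.
\end{lemma}

\begin{proof}
We use induction on $n=\dim\bN$, the case $n=0$ being clear. Choose a Mal'cev
basis (\S\S1.2 and 5.1 of \cite{corwin-greenleaf}). This is a sequence
$u_1,\ldots,u_n\in\Gamma$, with $u_1$ central, such that
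$(a_i)\mapsto u_1^{a_1}\cdots u_n^{a_n}$ is an isomorphism of varieties from
affine space to $\bN$ taking $\Z^n$ onto $\Gamma$. It takes $\Z_p^n$ onto the
closure $K$ of $\Gamma$. Thus $\bar\Gamma=\Gamma/u_1^{\Z}$ is arithmetic in a
unipotent group of dimension $n-1$, with closure $\bar K=K/u_1^{\Z_p}$.

If a function $\Z\to\F_p$ has period $p^k$, then its partial sums have period
$p^{k+1}$. Hence $u_1-1$ is surjective on $\scC(u_1^{\Z_p},\F_p)$, and therefore
on $\scC(K,\F_p)$. Its kernel is $\scC(\bar K,\F_p)$. The Hochschild--Serre
spectral sequence now gives
$H_i(\Gamma,\scC(K,\F_p))=H_{i-1}(\bar\Gamma,\scC(\bar K,\F_p))$.
\end{proof}

\begin{lemma}
	\label{simple}
	If $\Gamma$ is an arithmetic subgroup of an almost $\Q$-simple group $\bG$,
	then $\nu(\Gamma)\ge\rank_\Q\bG$.
\end{lemma}

\begin{proof}
We may assume that $\rho=\rank_\Q\bG$ is positive. Let $\bP$ be a proper
parabolic $\Q$-subgroup, with unipotent radical $\bN$. The relative root system
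of $\bG$ is irreducible (\S5 of \cite{borel-tits}), and for a suitable ordering
some simple root $\alpha$ occurs in $\bN$. For each simple root $\beta$, the sum
of the simple roots on the path from $\alpha$ to $\beta$ in the Dynkin diagram
is a root (\S VI.1.6 of \cite{bourbaki}). These $\rho$ roots are distinct and
occur in $\bN$. By Lemma \ref{unipotent} and (\ref{rules}), we have
$\nu(\Gamma\cap\bP)\ge\dim\bN\ge\rho$.

By the Solomon--Tits theorem (Chapter 4 of \cite{abramenko-brown}), the
rational Tits building of $\bG$ has the homotopy type of a wedge of spheres of
dimension $\rho-1$. Tensoring its augmented chain complex with
$M=\scC(K,\F_p)$, where $K$ is the closure of $\Gamma$, gives an exact sequence
$$
	M_{\rho-1}\to\cdots\to M_0\to M\to0.
$$
Each $M_a$ is a direct sum of modules induced from the restrictions of $M$ to
groups $\Gamma\cap\bP$. By Shapiro's lemma, $H_j(\Gamma,M_a)=0$ for $j<\rho$.
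Let $B_a$ be the image of $M_a$ in the sequence, so that $B_0=M$. For $i<\rho$,
the connecting maps are injections
$$
	H_i(\Gamma,B_0)\hookrightarrow H_{i-1}(\Gamma,B_1)\hookrightarrow\cdots
	\hookrightarrow H_0(\Gamma,B_i).
$$
The last group is a quotient of $H_0(\Gamma,M_i)=0$.
\end{proof}

\begin{theorem}[Hill]
	\label{vanishing}
	Let $\bG/\Q$ be a reductive group whose centre has rational rank zero, and
	let $d=\dim Y(K_f)$. For every tame level $K^p$ and every
	$n>d-\rank_\Q\bG$, we have $\tH^n_\cpct(K^p,\Z_p)=0$.
\end{theorem}

\begin{proof}
By the long exact sequences in the coefficients, it is enough to show that
$\varinjlim_{K_p}H^n_\cpct(Y(K^pK_p),\F_p)=0$. Fix a torsion-free $K_p$. Each
component of $Y(K^pK_p)$ is an oriented manifold $\Gamma\backslash X$. Here $X$
is contractible, and $\Gamma\subset\bG(\R)^\circ$ is an arithmetic group
contained in a conjugate $K$ of $K_p$. The tower above this component consists
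of the spaces $\Gamma\backslash(X\times K/K')$, with $K'$ open and normal in
$K$. By Poincar\'e duality with local coefficients, its contribution is
$$
	\varinjlim_{K'}H^n_\cpct(\Gamma\backslash X,\scC(K/K',\F_p))
	=H_{d-n}(\Gamma,\scC(K,\F_p)).
$$
We must therefore show that $\nu(\Gamma)\ge\rank_\Q\bG$.

Let $\bG_j$ be the almost $\Q$-simple factors of the derived group of
$\bG^\circ$. Put $K_j=K\cap\bG_j(\Q_p)$ and $\Gamma_j=\Gamma\cap\bG_j(\Q)$. The
multiplication map $\prod K_j\to K$ has finite kernel, and is injective because
the $K_j$ are torsion-free. It identifies $\prod\Gamma_j$ with a normal subgroup
of $\Gamma$. By (\ref{rules}), Lemma \ref{simple} and the hypothesis on the
centre,
\[
	\nu(\Gamma)\ge\sum_j\nu(\Gamma_j)\ge\sum_j\rank_\Q\bG_j=\rank_\Q\bG.
	\qedhere
\]
\end{proof}

\end{document}
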